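\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\MSb}{\ensuremath{\overline{\rm MS}}}
\newcommand{\DISg}{\ensuremath{{\rm DIS}_\gamma}}
\newcommand{\as}{\alpha_{\rm s}}
\newcommand{\GeV}{{\rm GeV}}
\newcommand{\Fg}{F_2^\gamma}
\newcommand{\Ph}{\hat\Pi}
\newcommand{\Nf}{N_{\rm f}}

\begin{document}
\title{Photon parton momentum to all orders\\ using lattice and $ee$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The momentum carried by the quarks and gluons of a real photon is shown to
equal, in the \MSb\ scheme and to all orders in $\as$, the hadronic shift of
the \MSb\ electromagnetic coupling. For three flavours at $\mu=2\,\GeV$,
published lattice data give $(1.184\pm0.005)\,\alpha$ and $e^+e^-$ data give
$(1.145\pm0.007)\,\alpha$. The identity replaces the lowest-order estimate
used so far, removes one parameter from photon fits, and fixes the constant
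left free by the asymptotic NLO solution. It also shows that \DISg\
distributions matched continuously at the charm and bottom thresholds acquire
a spurious momentum $0.133\,\alpha$. The term which removes it is given. No
new fit is performed.
\end{abstract}

\section{Introduction}

A hard probe resolves quarks and gluons inside a real photon. The quarks are
measured by the structure function $\Fg$, but the gluons are much harder to
reach. In the proton, the momentum not carried by quarks must be carried by
gluons, and this normalizes the gluon distribution. The partons of the photon
share only a fraction of order $\alpha$ of its momentum, and that fraction is
itself non-perturbative.

The next-to-leading order (NLO) parametrizations \cite{GRV,GRS,CJK,SAL}
disagree widely about it. At $Q^2=4\,\GeV^2$ their gluon momenta range from
$0.12\,\alpha$ to $0.90\,\alpha$ \cite{SAL}. The most recent fits are VALO1.0
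\cite{VALO}, based on $\Fg$, and PL$\gamma$26 \cite{PL}, based on jets. The
latter keeps the ansatz of Slominski, Abramowicz and Levy (SAL) \cite{SAL},
in which the gluon normalization is free.

Frankfurt and Gurvich (FG) \cite{FG} related the total parton momentum to the
vacuum polarization. They derived its dependence on the photon virtuality,
and normalized it with the box diagram and a cross section from which the
hard QCD corrections were removed. Schuler and Sj\"ostrand \cite{SaS} gave a
leading-order version based on vector mesons, to which an error of about 20\%
has been assigned \cite{Vogt}. The scale dependence of the sum is known beyond
leading order \cite{Schienbein,MVV}. To my knowledge its value is not. SAL
used the FG estimate to choose among their fits, without imposing it.

In the present paper the value is derived to all orders and evaluated with a
controlled error. The result is then used to constrain the input
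distributions and to correct the heavy-quark matching described in
\cite{SAL,VALO}. The improvement is thus in the conditions which define a
parametrization. I have not refitted the data and make no claim about
$\chi^2$. All numbers below are obtained by hand from the published inputs
quoted.

\section{Theoretical background}

\subsection{Physical quantities and parton distributions}

Everything is to first order in $\alpha=1/137.036$, with $a=\as(\mu^2)/\pi$
and $R_0=3\sum_qe_q^2$. The \MSb\ momentum fractions are
\begin{equation}
\Sigma=\int_0^1\!dx\,x\sum_q(f_q+f_{\bar q}),\qquad
G=\int_0^1\!dx\,x f_G,\qquad S=\Sigma+G .
\end{equation}
They are the forward matrix elements, divided by $2(n\cdot p)^2$, of the
renormalized spin-two operators \cite{Witten,BB,MVV}. Here $p$ is the photon
momentum and $n$ is a null vector. With an index $n$ denoting contraction
with $n^\mu$, the bare operators are
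\begin{equation}
O_q=\sum_q\bar\psi_q\gamma_n\,iD_n\psi_q,\qquad
O_G=-{\cal G}^c_{n\nu}{\cal G}_n^{c\,\nu},\qquad
O_\gamma=-F_{n\nu}F_n{}^{\nu}.
\end{equation}
In $d=4-2\epsilon$ dimensions they are renormalized as
\begin{equation}
[O_i]=\sum_{j=q,G}Z_{ij}O_j+Z_{i\gamma}O_\gamma ,\qquad i=q,G,
\label{eq:Z}
\end{equation}
where $Z_{ij}-\delta_{ij}$ and $Z_{i\gamma}$ are pure pole series.

The NLO \DISg\ scheme \cite{GRV} leaves the gluon unchanged and shifts each
active quark and antiquark,
\begin{equation}
f_q^{\DISg}=f_q+\frac{3\alpha}{2\pi}e_q^2\,c(x),\qquad
c(x)=b(x)\ln\frac{1-x}{x}+8x(1-x)-1,
\label{eq:dis}
\end{equation}
where $b(x)=x^2+(1-x)^2$. Since
$\int_0^1dx\,x\,c(x)=-\frac5{12}+\frac16=-\frac14$,
\begin{equation}
S^{\DISg}=S-\frac{\alpha R_0}{4\pi}.
\label{eq:shift}
\end{equation}

At this order the photon may be treated as a classical field $A_\mu$ coupled
to QCD with the physical charge. The part of the QCD effective action
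quadratic in $A_\mu$ is
\begin{equation}
W[A]=-\frac14\int\!\frac{d^dp}{(2\pi)^d}\,
F_{\mu\nu}(p)F^{\mu\nu}(-p)\,\Pi_B(P^2),\qquad P^2=-p^2 .
\label{eq:W}
\end{equation}
The \MSb\ vacuum polarization is $\Ph(P^2,\mu^2)=\Pi_B(P^2)+\kappa$, where
$\kappa$ is a pure pole series independent of $P^2$. Its value at $P^2=0$ is
the hadronic shift $\Delta\hat\alpha_{\rm had}$ in the \MSb\ coupling
$\hat\alpha=\alpha/(1-\Delta\hat\alpha)$ \cite{Erler}.

\subsection{The momentum sum rule}

The main result is that, for a real photon and arbitrary quark masses,
\begin{equation}
\boxed{\;S(\mu^2)=\Ph(0,\mu^2)=\Delta\hat\alpha_{\rm had}(\mu^2)\;}
\label{eq:main}
\end{equation}
to all orders in $\as$. As in the sum rule for the proton, perturbation theory
is needed only for the counterterms, not for the matrix elements. The
derivation has three steps. The first is the usual construction of the
energy-momentum tensor from a change of metric.

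\paragraph{The bare identity.}
Introduce the constant matrix
$e_a{}^\mu=\delta_a^\mu+\frac\lambda2n_an^\mu$. Because $n^2=0$, it has unit
determinant and
\begin{equation}
g^{\mu\nu}\equiv\eta^{ab}e_a{}^\mu e_b{}^\nu=\eta^{\mu\nu}+\lambda n^\mu n^\nu .
\end{equation}
Write the bare Lagrangian in this metric,
\begin{align}
{\cal L}_\lambda&=\sum_q\bar\psi_q(i\gamma^ae_a{}^\mu D_\mu-m_q)\psi_q
-\tfrac14g^{\mu\rho}g^{\nu\sigma}{\cal G}^c_{\mu\nu}{\cal G}^c_{\rho\sigma}
\nonumber\\
&={\cal L}_0+\tfrac\lambda2\,(O_q+O_G).
\label{eq:L}
\end{align}
There is no $\lambda^2$ term, since ${\cal G}_{nn}=0$. The gauge-fixing and
ghost terms are written in the same metric. Their variation is BRST exact and
does not contribute to $W$.

Now set $x^\mu=e_a{}^\mu y^a$ and $A'_a(y)=e_a{}^\mu A_\mu(x)$, and transform
the gluon field in the same way. The Jacobian is one, and the action built
from ${\cal L}_\lambda$ becomes the undeformed action in the field $A'$.
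Dimensional regularization respects this linear change of variables. Hence
$W_\lambda[A]=W[A']$, which is (\ref{eq:W}) with every index contracted by
$g^{\mu\nu}$:
\begin{equation}
W_\lambda[A]=-\frac14\int\!\frac{d^dp}{(2\pi)^d}\,
\big(F^2-2\lambda O_\gamma\big)\,\Pi_B\big(P^2-\lambda(n\cdot p)^2\big).
\end{equation}
Here $F^2=F_{\mu\nu}F^{\mu\nu}$, and both $F^2$ and $O_\gamma$ are bilinear in
$F(p)$ and $F(-p)$. Differentiating at $\lambda=0$ and using (\ref{eq:L})
gives, for the terms quadratic in $A$,
\begin{equation}
\int\! d^dx\,\langle O_q+O_G\rangle_A=\int\!\frac{d^dp}{(2\pi)^d}
\Big[O_\gamma\,\Pi_B+\tfrac12(n\cdot p)^2F^2\,\Pi_B'\Big],
\label{eq:ward}
\end{equation}
where the prime denotes $d/dP^2$.

\paragraph{Projection on a photon state.}
For a transverse polarization, $\varepsilon\cdot p=\varepsilon\cdot n=0$ and
$\varepsilon\cdot\varepsilon^*=-1$, one has $O_\gamma\to(n\cdot p)^2$ and
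$F^2\to2P^2$. For the longitudinal one,
$\varepsilon=(p+P^2n/n\cdot p)/P$, one has $O_\gamma\to0$ and
$F^2\to-2P^2$. In the normalization in which a free transverse photon carries
unit momentum, the bare sums are therefore $\Pi_B+P^2\Pi_B'$ and
$-P^2\Pi_B'$.

\paragraph{Renormalization.}
The traceless energy-momentum tensor of QCD is not renormalized, so
$Z_{qj}+Z_{Gj}=1$ for $j=q,G$ \cite{CDJ}. By (\ref{eq:Z}), up to operators
which do not contribute here,
\begin{equation}
[O_q]+[O_G]=O_q+O_G+z\,O_\gamma,\qquad z=Z_{q\gamma}+Z_{G\gamma}.
\end{equation}
The renormalized transverse sum is thus $\Ph+P^2\Ph'+(z-\kappa)$. This sum is
finite as $\epsilon\to0$, and so are $\Ph$ and $\Ph'$. Therefore $z-\kappa$ is
finite. It is also a pure pole series, so it vanishes at every order. We
obtain
\begin{equation}
S_{\rm T}(P^2,\mu^2)=\frac{d}{dP^2}\big[P^2\,\Ph(P^2,\mu^2)\big],\qquad
S_{\rm L}(P^2,\mu^2)=-P^2\,\Ph' .
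\label{eq:virt}
\end{equation}
Hadrons are massive, so $\Ph$ is analytic at $P^2=0$. The limit $P^2\to0$
gives (\ref{eq:main}) and completes the derivation.

The formula for $S_{\rm L}$ and the $P^2$ dependence of $S_{\rm T}$ are due to
FG. The new element is that the $P^2$-independent constant is exactly zero in
the \MSb\ scheme. Equivalently, the photon-in-photon distribution is
$(\alpha/\hat\alpha)\,\delta(1-x)$, as is familiar at one loop in QED
\cite{Frixione}.

The constant can be checked in two ways. First, for one massless flavour the
one-loop distributions are
\begin{equation}
f_q^{\rm T}=\frac{3\alpha e_q^2}{2\pi}
\Big[b(x)\ln\frac{\mu^2}{x(1-x)P^2}-1\Big],\qquad
f_q^{\rm L}=\frac{3\alpha e_q^2}{2\pi}\,4x(1-x).
\end{equation}
In units of $\alpha e_q^2/\pi$ they give
$S_{\rm T}=\ln(\mu^2/P^2)+\frac23$ and $S_{\rm L}=1$. This agrees with
(\ref{eq:virt}) for $\Ph=\ln(\mu^2/P^2)+\frac53$.

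Second, set the ratio $R(s)$ of $e^+e^-$ annihilation equal to $R_0$ above
some $s_0$ and drop all $\as$ corrections. Then (\ref{eq:main}) and
(\ref{eq:shift}) become
\begin{equation}
S^{\DISg}=\frac{\alpha}{3\pi}\Big[\int_0^{s_0}\frac{ds}{s}R(s)
+R_0\Big(\ln\frac{\mu^2}{s_0}+\frac53-\frac34\Big)\Big].
\end{equation}
This is Eq.~(15) of the preprint version of \cite{FG} at $P^2=0$, including
its constant $11/12$.

\subsection{Evolution equations for the photon}

The parton-parton kernels conserve momentum. The scale dependence of $S$ is
therefore the second moment of the inhomogeneous kernels. By (\ref{eq:main})
it equals the hadronic part of the QED beta function, which is known to five
loops \cite{BCKR,EFH}. For three flavours,
\begin{equation}
\frac{dS}{d\ln\mu^2}=\frac{2\alpha}{3\pi}
\big(1+a+2.146\,a^2+3.436\,a^3+6.801\,a^4+\dots\big).
\label{eq:run}
\end{equation}
The three-loop moments calculated directly in Sec.~3 of \cite{MVV} add up to
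\begin{equation}
\frac{\alpha R_0}{4\pi}\Big[\frac43+5.33333\,\frac a4
+(55.5556-3.25926\,\Nf)\frac{a^2}{16}\Big].
\end{equation}
This matches the beta function,
$\frac{\alpha R_0}{3\pi}[1+a+(\frac{125}{48}-\frac{11}{72}\Nf)a^2]$.

Since the shift (\ref{eq:shift}) is constant, (\ref{eq:run}) holds in both
schemes. At fixed $\Nf$, a sum rule imposed at the input scale is preserved by
NLO evolution up to terms of order $\alpha\as$. The term linear in $a$, which
the FG estimate omits, integrates to a $\ln\ln\mu^2$ growth and belongs to
NLO.

\subsection{Heavy quarks}
\label{s:heavy}

Equation (\ref{eq:main}) holds with $\Nf$ and with $\Nf+1$ active flavours.
The jump of $S$ at a threshold is therefore given by the decoupling relation
of $\hat\alpha$ \cite{EFH}. At $\mu$ equal to the \MSb\ mass $m_h$,
\begin{equation}
S^{(\Nf+1)}-S^{(\Nf)}=\frac{\alpha e_h^2}{\pi}
\Big[\frac{13}{12}\,a+O(a^2)\Big].
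\end{equation}
So $S$ is continuous at NLO. By (\ref{eq:shift}), $S^{\DISg}$ is not: it must
drop by $3\alpha e_h^2/4\pi$.

The distribution responsible can be read off from the massive box diagram.
For $Q^2\gg m_h^2$ the box contributes \cite{SAL}
\begin{equation}
\frac1xF_{2,h}^\gamma=\frac{3\alpha}{\pi}e_h^4
\Big[b(x)\ln\frac{Q^2}{m_h^2}+c(x)\Big].
\end{equation}
In the \DISg\ scheme this must equal $2e_h^2f_h$ at order $\alpha\as^0$.
Evolution from $m_h$ generates only the logarithm. The NLO boundary condition
is therefore
\begin{equation}
f_h^{\DISg}(x,m_h^2)=f_{\bar h}^{\DISg}(x,m_h^2)
=\frac{3\alpha}{2\pi}e_h^2\,c(x).
\label{eq:match}
\end{equation}
This is just the standard \MSb\ condition $f_h(x,m_h^2)=0$ \cite{CT,AFG}
transformed with (\ref{eq:dis}). It is negative at large $x$, where the
massless approximation fails. Adding the difference between the massive box
and its asymptotic form, as in \cite{ACOT}, then gives the correct box
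contribution at threshold.

SAL instead generate the \DISg\ heavy quarks purely by evolution. As I read
Eqs.~(2.28) and (2.31) of \cite{VALO}, VALO1.0 also uses trivial matching in
the \DISg\ scheme, though I have not examined its code. PL$\gamma$26 is evolved
in \MSb\ and is not affected.

Let $\tilde f$ be a solution with trivial matching, and $f$ the solution with
the same input and condition (\ref{eq:match}). Their difference obeys the
homogeneous equations. With $E$ the ordinary QCD evolution operator,
\begin{equation}
f_k=\tilde f_k+\frac{3\alpha}{2\pi}\sum_{m_h<\mu}e_h^2\,
\big[E_{kh}+E_{k\bar h}\big](\mu^2,m_h^2)\otimes c\, .
\label{eq:repair}
\end{equation}
Because $E$ conserves momentum, at every scale
\begin{equation}
\tilde S^{\DISg}-S^{\DISg}=\frac{3\alpha}{4\pi}\sum_{m_h<\mu}e_h^2=
\begin{cases}
\alpha/3\pi=0.106\,\alpha,& m_c<\mu<m_b,\\
5\alpha/12\pi=0.133\,\alpha,& m_b<\mu<m_t.
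\end{cases}
\label{eq:excess}
\end{equation}
The excess is of the same order as the NLO terms retained in the fits, and it
does not decay with $\mu$. With trivial matching, no choice of input can
satisfy the sum rule on both sides of a threshold.

\subsection{Constraints on the gluons}

At a given scale, (\ref{eq:main}) determines $G=S-\Sigma$ from the quarks.
Even without flavour separation it gives a bound. At NLO the light-quark part
of $\Fg$ measures $M=\sum_qe_q^2\int_0^1dx\,x(f_q+f_{\bar q})^{\DISg}$, up to
the $O(\as)$ coefficient functions. If the $d$ and $s$ momenta are
non-negative, then $M\le\frac49\Sigma^{\DISg}$, so
\begin{equation}
G\le S^{\DISg}-\tfrac94M .
\label{eq:bound}
\end{equation}

The sum rule also completes the asymptotic solution. At NLO that solution has
a pole at the second moment \cite{BB}, whose regularization leaves a free
constant \cite{AG}. To see that the constant is now fixed, let $u$ and $v$ be
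the second moments of the quark-to-gluon and gluon-to-quark kernels, and write
\begin{equation}
u=\tfrac89a+u_1a^2+\dots,\qquad
w\equiv u+v=w_0a+w_1a^2+\dots,\qquad w_0=\tfrac{16+3\Nf}{18}.
\end{equation}
Let $\sigma=\alpha R_0/3\pi$ and
$da/d\ln\mu^2=-\beta_0a^2-\beta_1a^3-\dots$. The second moment of the \MSb\
photon-to-gluon kernel is $k=-\frac{10}{27}\sigma a+O(a^2)$ \cite{MVV}, and
\begin{equation}
\frac{dG}{d\ln\mu^2}=k+uS-wG .
\end{equation}
Put $g=16/(16+3\Nf)$ and $D=G-gS$. Using $S=\sigma/(\beta_0a)+O(\ln a)$ one
finds
\begin{equation}
\frac{dD}{d\ln\mu^2}+wD=-g\sigma
+\sigma a\Big[\frac{u_1-gw_1}{\beta_0}-g-\frac{10}{27}\Big]+O(a^2\ln a).
\end{equation}
Matching powers of $a$ gives, for $\Nf\le5$,
\begin{align}
G&=g\,\Delta\hat\alpha_{\rm had}(\mu^2)+\sigma\Big(\frac{D_0}{a}+D_1\Big)
+O\big(\alpha\,a^{w_0/\beta_0}\big),\qquad D_0=-\frac{g}{\beta_0+w_0},
\nonumber\\
D_1&=\frac1{w_0}\Big[\frac{u_1-gw_1}{\beta_0}-g-\frac{10}{27}
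-(\beta_1+w_1)D_0\Big].
\label{eq:asym}
\end{align}
The unknown non-singlet second moments also decay, as $a^{8/(9\beta_0)}$.
Hence every term of $G$, $\Sigma$ and $\int_0^1dx\,\Fg$ which survives as
$\mu\to\infty$ is determined without reference to $\Fg$ data. The remainders
decay slowly and should not be neglected at present energies.

\section{Parametrization}

The input of \cite{SAL,PL} at the scale $Q_0$ has the form
\begin{align}
f_q/\alpha&=e_q^2A^{\rm PL}\frac{b(x)}{1-B^{\rm PL}\ln(1-x)}
+r_qA^{\rm H}x^{B^{\rm H}}(1-x),\nonumber\\
f_G/\alpha&=A_G\,x^{B_G}(1-x)^3,
\end{align}
with $r_u=r_d=1$ and $r_s=0.3$. Its momentum can be integrated in closed form.
Substituting $1-x=e^{-t}$ in the point-like term turns $x\,b(x)$ into
$1-3e^{-t}+4e^{-2t}-2e^{-3t}$, so that
\begin{equation}
I(B)\equiv\int_0^1\!\frac{x\,b(x)\,dx}{1-B\ln(1-x)}
=\phi_1-3\phi_2+4\phi_3-2\phi_4,\qquad
\phi_j=\frac{e^{j/B}}{B}E_1\Big(\frac jB\Big),
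\end{equation}
where $E_1$ is the exponential integral. The sum rule reads
\begin{equation}
\frac43A^{\rm PL}I(B^{\rm PL})
+\frac{4.6\,A^{\rm H}}{(B^{\rm H}+2)(B^{\rm H}+3)}
+\frac{6A_G}{\prod_{j=2}^5(B_G+j)}=\frac{S(Q_0^2)}{\alpha},
\label{eq:param}
\end{equation}
with $S$ taken in the scheme of the fit. Solving for $A_G$ leaves five free
parameters instead of six. Every member of this family satisfies
(\ref{eq:main}) to NLO at all scales, provided that (\ref{eq:match}) is used
in the \DISg\ scheme.

\section{Data sets}

\subsection{Lattice data}

Table~I of \cite{Mainz} gives the five-flavour difference
$\Delta\alpha_{\rm had}(-P^2)=\Ph(0,\mu^2)-\Ph(P^2,\mu^2)$. I use
\begin{equation}
\Delta\alpha_{\rm had}(-5\,\GeV^2)=711.2(2.7)\times10^{-5}=0.9746(37)\,\alpha,
\end{equation}
and the value $599.4(2.9)\times10^{-5}$ at $3\,\GeV^2$ as a check.

\subsection{$e^+e^-$ data}

The heavy quarks are subtracted using the measured moments
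$M_j=\int ds\,R_h(s)/s^{j+1}$ of \cite{KSS}. For charm, in GeV units,
\begin{equation}
M_{1,\dots,4}=0.2166(31),\quad 1.497\times10^{-2},\quad
1.312\times10^{-3},\quad 1.249\times10^{-4}.
\end{equation}
Expanding the dispersion integral gives
\begin{equation}
\frac{3\pi}{\alpha}\Delta\alpha_c(-P^2)=\sum_{j=1}^4(-1)^{j-1}M_jP^{2j}
+M_4P^8\Big\langle\frac{P^2}{s+P^2}\Big\rangle,
\end{equation}
where the average has weight $R_c/s^5$. By convexity the average lies between
its values at $s=M_3/M_4$ and $s=m_{J/\psi}^2$. At $P^2=5\,\GeV^2$ the sum is
$0.795$ and the last term lies between $0.025$ and $0.027$. Thus
$\Delta\alpha_c=0.0871(12)\,\alpha$. For bottom, $M_1=4.60\times10^{-3}$ and
$M_2=2.9\times10^{-5}$ give $0.0024\,\alpha$.

An independent input is the dispersive result of \cite{EFH},
\begin{equation}
\Delta\hat\alpha^{(3)}_{\rm had}(4\,\GeV^2)=(83.56\pm0.45\pm0.18)\times10^{-4}.
\label{eq:disp}
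\end{equation}

\subsection{Perturbative input}

For three flavours \cite{BCKR},
\begin{equation}
\Ph(P^2,P^2)=\frac{2\alpha}{3\pi}\Big[\frac53-0.225\,a+0.852\,a^2+5.59\,a^3
-\frac{m_s^2}{P^2}+\dots\Big].
\label{eq:pert}
\end{equation}
The massless coefficients can also be read from Eq.~(3.5) of \cite{EFH} by
dropping the $\zeta(2)$ terms, which arise there from a contour average. I
take $m_s=0.09\,\GeV$ and $\as^{(3)}(4\,\GeV^2)=0.297\pm0.008$, with four-loop
running. At $5\,\GeV^2$ this gives $\as=0.281$ and $\Ph=0.3514\,\alpha$.

\section{Results}

\subsection{The total momentum}

Combining these inputs with (\ref{eq:main}) gives, for three flavours,
\begin{equation}
S(5\,\GeV^2)/\alpha=0.9746-0.0871-0.0024+0.3514=1.2365 .
\end{equation}
The errors are $0.0037$ from the lattice, $0.0012$ from charm, $0.002$ for
isospin breaking \cite{Mainz}, and $0.001$ from the last $\as$ term in
(\ref{eq:pert}). I allow a further $0.001$ for power corrections; a gluon
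condensate of $0.012\,\GeV^4$ contributes $0.0003$. Evolving with
(\ref{eq:run}), and comparing with (\ref{eq:disp}), yields
\begin{equation}
\frac{S(4\,\GeV^2)}{\alpha}=
\begin{cases}
1.184\pm0.005 & \text{(lattice)},\\
1.145\pm0.007 & \text{($e^+e^-$ data)}.
\end{cases}
\label{eq:num}
\end{equation}
Starting from the lattice point at $3\,\GeV^2$ gives $1.182$.

The two lines of (\ref{eq:num}) reflect the known disagreement between lattice
and dispersive vacuum polarizations \cite{Mainz}. The range $1.165\pm0.025$
covers both, and is still about ten times more precise than the leading-order
estimate of \cite{SaS,Vogt}. Table~\ref{t:S} lists the values needed at the
input scales of the current fits. The FG formula, which came without an error,
proves to be correct within $0.03$ over this range if it is read in the \DISg\
scheme. It must not be applied to an \MSb\ fit such as \cite{PL}.

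\begin{table}[ht]
\centering
\caption{Three-flavour momentum sums from the lattice input, with a common
error of $0.005$. For the $e^+e^-$ input subtract $0.039$. The FG row is
$1+(2/3\pi)\ln(\mu^2/4\,\GeV^2)$.}
\label{t:S}
\medskip
\begin{tabular}{l|ccccc}
$\mu^2$ [GeV$^2$] & 1 & 1.69 & 2 & 2.5 & 4\\
input scale of & VALO1.0 & PL$\gamma$26 & SAL & & \\ \hline
$\as$ & 0.485 & 0.387 & 0.365 & 0.339 & 0.297\\
$S/\alpha$ & 0.843 & 0.976 & 1.017 & 1.071 & 1.184\\
$S^{\DISg}/\alpha$ & 0.684 & 0.817 & 0.858 & 0.912 & 1.025\\
FG & 0.706 & 0.817 & 0.853 & 0.900 & 1.000
\end{tabular}
\end{table}

These values are more accurate than an NLO fit can be. For example, the
$O(\alpha\as)$ photonic coefficient function \cite{MVV}, omitted at NLO,
corresponds to a momentum of about $0.02\,\alpha$ at $4\,\GeV^2$. A tolerance
of that size is appropriate at NLO. The same constraint applies unchanged to
future higher-order \MSb\ fits.

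\subsection{Comparison with existing parametrizations}

Table~\ref{t:fits} evaluates (\ref{eq:param}) for the three fits of
\cite{SAL}. At their central values, two of them give the quarks alone more
than the available momentum. The third, which SAL preferred, is within $0.01$
of the lattice value. Raising its $A^{\rm PL}$ from $4.45\pm0.29$ to $4.52$
satisfies (\ref{eq:param}). Together with (\ref{eq:match}), this defines an
explicit NLO set which obeys the sum rule at all scales. It is a starting
point for a fit, since the threshold term changes the predicted $\Fg$.

\begin{table}[ht]
\centering
\caption{\DISg\ momenta of the SAL inputs at $2\,\GeV^2$, in units of
$\alpha$. The required total is $0.858\pm0.005$.}
\label{t:fits}
\medskip
\begin{tabular}{l|cccc}
fit & $I(B^{\rm PL})$ & quarks & gluons & total\\ \hline
no jets & 0.1342 & 0.918 & 0.027 & 0.945\\
CTEQ5M & 0.1407 & 0.925 & 0.026 & 0.951\\
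ZEUS-TR & 0.1052 & 0.817 & 0.032 & 0.849
\end{tabular}
\end{table}

\subsection{Parton distribution functions}

Table~\ref{t:G} compares the published gluon momenta with those implied by the
quarks of the same sets. The small exchange of momentum with charm below
$4\,\GeV^2$ is neglected. The spread shrinks from $0.12$--$0.90$ to
$0.06$--$0.24$, and is now dominated by the quarks rather than by the total.
It is a spread between fits, not a confidence interval.

The smallest value of $\frac94M$ among the four sets is $0.58\,\alpha$. With
it, (\ref{eq:bound}) gives $G\le0.44\,\alpha$ for any flavour decomposition.
The GRV and CJK gluons exceed even this bound.

\begin{table}[ht]
\centering
\caption{Momenta at $4\,\GeV^2$ in units of $\alpha$. The first two rows are
from Table~2 of \cite{SAL}.}
\label{t:G}
\medskip
\begin{tabular}{l|cccc}
 & GRV & GRS & CJK & SAL\\ \hline
light quarks (\DISg) & 0.96 & 0.78 & 0.86 & 0.92\\
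gluons, as published & 0.50 & 0.32 & 0.90 & 0.12\\
gluons, from (\ref{eq:main}) & 0.06 & 0.24 & 0.16 & 0.10
\end{tabular}
\end{table}

The threshold term (\ref{eq:repair}) acts mainly on charm. It is already an
NLO term, so leading-order evolution suffices for it. For four flavours and
$r=\as(\mu^2)/\as(m_c^2)$, its second moments are
\begin{align}
\delta G&=-\frac{\alpha}{3\pi}\cdot\frac47\big(1-r^{56/75}\big),\nonumber\\
\delta\langle x\rangle_{c+\bar c}&=-\frac{\alpha}{3\pi}
\Big(\frac34r^{32/75}+\frac17r^{56/75}+\frac3{28}\Big).
\end{align}
For $m_c=1.5\,\GeV$ and $\mu^2=20\,\GeV^2$, where $r\simeq0.63$, they equal
$-0.018\,\alpha$ and $-0.087\,\alpha$. The charm correction is more than a
quarter of the leading-logarithmic box value
$(4\alpha/9\pi)\ln(\mu^2/m_c^2)=0.31\,\alpha$.

\section{Conclusions}

The quarks and gluons of a real photon carry the momentum fraction
$\Delta\hat\alpha_{\rm had}(\mu^2)$, to all orders in $\as$ in the \MSb\
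scheme. It is known to $0.4\%$ from the lattice, or to $2\%$ if the
disagreement with $e^+e^-$ data is included in the error. The gluon momentum
of the photon can therefore be obtained from the quarks, as it is in the
proton.

The identity removes one parameter from the input and fixes the constant in
the asymptotic second moments. It also requires a threshold term in the
\DISg\ scheme, without which the momentum is too large by up to
$0.133\,\alpha$ below the top threshold. The shapes of the distributions must
still come from data, and a global fit with these two conditions remains to be
done.

\end{document}
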